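\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{Thickness of scalar dissipation sheets at large Schmidt number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The thickness of the sheets that carry intense scalar dissipation is
commonly modelled as log-normal. Here its distribution is derived from the
advection-diffusion equation in the limit of large Schmidt number. In any
smooth, statistically homogeneous and stationary flow with two expanding
directions, the dissipation field becomes one-dimensional on the Batchelor
scale. For a mean scalar gradient in three-dimensional isotropic flows that
renew after an arbitrary finite time, the thickness in Batchelor units has a
limit law. It is fixed by two independent random objects, a local diffusion
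scale and a scale-invariant profile. Both are given by non-diffusing tracers
without adjustable input. The law is not log-normal at either end.
\end{abstract}
\maketitle

A weakly diffusing scalar in a turbulent flow loses much of its variance in
thin sheets \cite{Buch,Su}. Their typical thickness is the Batchelor scale
$\eta_B$ \cite{Batchelor}, but individual sheets deviate widely from it.
These deviations matter for any process that responds to the local gradient,
such as a fast reaction. Kushnir, Schumacher and Brandt \cite{KSB} measured
the thickness distribution in simulations with a mean scalar gradient at
Schmidt numbers $Sc$ up to 32. It collapsed in units of $\eta_B$ and peaked
near $l^*=\sqrt{\kappa/|\Lambda_3|}$, where $\kappa$ is the diffusivity and
$\Lambda_3$ the contractive Lyapunov exponent. They reproduced it by
contracting an assumed distribution of initial scales with a Gaussian
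finite-time exponent over an assumed time. This gives laws of log-normal type.

Existing theory supplies ingredients of the distribution. The width of an
isolated lamella follows from its strain history \cite{Ranz,BF}, which is the
basis of the strip and diffuselet methods \cite{MV}. In a steady state many
lamellae overlap, and the overlap has to be modelled \cite{overlap}. For a
velocity that is linear in space and white in time, with a Gaussian source,
the overlapping contributions were summed exactly to give the one-point
distribution of the dissipation \cite{CFK,GK}. For flows that are nonlinear
in space, there are rigorous results on the scalar spectrum \cite{BBPS,LM}.
Neither quantity determines the thickness of a level set, which depends on
the whole profile across a sheet.

In this Letter, we derive that profile and the thickness distribution for
$Sc\to\infty$. We first show that the level sets are locally parallel sheets,
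in a class of flows that includes smooth Navier-Stokes turbulence with two
expanding directions. For renewing flows we then prove the collapse with
$\eta_B$ and replace the reconstruction of Ref.~\cite{KSB} by an exact
formula. These flows need not be Gaussian or short-correlated, and their
nonlinearity in space is kept. Finally we examine the tails. Our separation
of the recent from the remote past follows the idea of Refs.~\cite{CFK,GK}.

The total scalar $\Theta={\bf G}\cdot{\bf x}+\theta$ obeys
$\partial_t\Theta+{\bf u}\cdot\nabla\Theta=\kappa\nabla^2\Theta$. The flow is
incompressible, statistically homogeneous and stationary, and all its spatial
derivatives are locally bounded. It is kept fixed while $\kappa\to0$, so that
$l^*/\eta_B$ is constant. The dissipation field and its level sets are
\begin{equation}
\epsilon_\theta=\kappa|\nabla\theta|^2,\qquad
L_C=\{{\bf x}:\epsilon_\theta\ge C\langle\epsilon_\theta\rangle\}.
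\end{equation}
The thickness $l_d$ at a point of $L_C$ is the length of the longest segment
in $L_C$ that passes through the point in the direction of $\nabla\theta$.
Points are sampled by volume.

Consider the tracer that is at the origin at time 0. We assume that the
velocity gradient $\sigma(t)$ along its trajectory is integrable and ergodic,
with Lyapunov exponents $\Lambda_1\ge\Lambda_2>\Lambda_3$. Let $P(t)$ be the
Jacobian matrix at this tracer of the flow map from time 0 back to time $-t$.
A wave vector ${\bf k}$ at time 0 was $P^{-T}{\bf k}$ at time $-t$. By
Oseledets' theorem \cite{Oseledets} there is a unit vector ${\bf n}$, unique
up to sign, with $t^{-1}\ln|P^{-T}{\bf n}|\to\Lambda_3$. It defines the local
diffusion scale
\begin{equation}
l^2=2\kappa\int_0^\infty|P(t)^{-T}{\bf n}|^2\,\dd t,\qquad \ell=l/l^*.
\label{ell}
\end{equation}
This is the stationary lamella width of Refs.~\cite{Ranz,BF}. The ratio
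$\ell$ does not depend on $\kappa$. Along the trajectory,
\begin{equation}
\frac{\dd\ln\ell}{\dd t}=\frac{|\Lambda_3|}{\ell^2}+{\bf n}\cdot\sigma{\bf n}.
\label{ode}
\end{equation}
The last term has mean $\Lambda_3$, so $\langle\ell^{-2}\rangle=1$.

Our first result concerns the shape of $L_C$. {\em Let $\Lambda_2>0$, and let
$\nabla\theta$ be homogeneous and stationary jointly with the flow, with
finite $\langle\epsilon_\theta\rangle$ and
$\kappa/\langle\epsilon_\theta\rangle\to0$. Then the fields
${\bf g}({\bf y})=(\kappa/\langle\epsilon_\theta\rangle)^{1/2}
(\nabla\theta)(\sqrt\kappa\,{\bf y})$ are tight with all derivatives, and
every limit in law has the form ${\bf n}f({\bf n}\cdot{\bf y})$.}
Simulations of turbulence give $\Lambda_2>0$ \cite{GP}.

To prove this, view ${\bf g}$ in the frame of the tracer. It has
$\langle|{\bf g}|^2\rangle=1$ at every point and time, and obeys
\begin{equation}
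\partial_t g_a+\tilde u_b\partial_b g_a+g_b\partial_a\tilde u_b
=\nabla^2g_a+o(1).
\label{local}
\end{equation}
The rescaled relative velocity $\tilde{\bf u}$ tends to $\sigma(t){\bf y}$
with all derivatives, so interior parabolic estimates give tightness. A limit
is stationary and curl-free, has $\langle|{\bf g}|^2\rangle\le1$, and solves
Eq.~(\ref{local}) with $\tilde{\bf u}=\sigma{\bf y}$. It is homogeneous in
${\bf y}$ even conditionally on the whole history of $\sigma$, because
tracers a distance $O(\sqrt\kappa)$ apart have the same history in the limit.
It therefore has a conditional spectral measure $\mu_t(\dd{\bf k})$.

In a linear flow the Fourier modes evolve separately. The power of the mode
${\bf k}\ne0$ at time 0 is at most $|{\bf k}|^2/|P^{-T}{\bf k}|^2$ times its
power at time $-t$. For $\Lambda_2>0$ this factor tends to zero uniformly on
compact sets that avoid the line through ${\bf n}$. The total mass of
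$\mu_{-t}$ has mean at most one, so $\mu_0$ is carried by that line. The mode
${\bf k}=0$ is a stationary solution of
$\dot{\bf g}=-\sigma^T{\bf g}$. It vanishes, since every nonzero solution
grows exponentially in the past or in the future. A curl-free field with such
a spectrum has the stated form.

To determine the profile we turn to renewing flows \cite{ZRMS} in unbounded
space. The velocity is redrawn independently at intervals $\tau$, with a
uniformly random phase. Each piece is homogeneous and isotropic, has a finite
range of dependence in space, and obeys fixed bounds on ${\bf u}$ and on each
of its spatial derivatives. Its time dependence is arbitrary. We keep
$\Lambda_2>\Lambda_3$ but allow either sign of $\Lambda_2$. An example is a
hard-core random array of steady compact eddies with random sign and
orientation, for which time-reversal symmetry gives $\Lambda_2=0$. The scalar
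starts from $\theta=0$ in the remote past.

Let ${\bf Y}_t({\bf x})$ be the position at time $-t$ of the tracer that is
at ${\bf x}$ at time 0. For a unit vector ${\bf e}$ and a smooth, rapidly
decaying function $\phi$ with zero integral, put
\begin{equation}
W(\phi)=\lim_{r\to0}\lim_{t\to\infty}
\int\phi(s)\,{\bf G}\cdot{\bf Y}_t(rs{\bf e})\,\dd s .
\label{W}
\end{equation}
Here $t$ runs through the renewal times and the outer limit is taken in law.
Thus $W$ is the non-diffusing scalar along an infinitesimal segment, up to an
additive constant. With $\gamma$ the standard Gaussian density, let $F(z)$ be
the derivative of $W*\gamma$, normalized to unit variance.

Our second result is the following. {\em The limit (\ref{W}) exists and is
nonzero. Its law does not depend on ${\bf e}$ and is invariant under
translations and dilations of $s$. As $\kappa\to0$,
$\langle\epsilon_\theta\rangle$ has a positive limit and
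\begin{equation}
\frac{\epsilon_\theta(l^*{\bf y})}{\langle\epsilon_\theta\rangle}
\;\longrightarrow\;\frac1{\ell^2}\,
F^2\!\left(\frac{{\bf n}\cdot{\bf y}}{\ell}\right)
\label{main}
\end{equation}
in law as a smooth field and with all moments. The process $F$ is independent
of $({\bf n},\ell)$. Let $\xi(f)$ be the length of the interval around $0$ on
which $|F|\ge f$, with $\xi=0$ if $|F(0)|<f$, and put
\begin{equation}
\Phi_C(w)=\Prob\{\ell\,\xi(\sqrt C\,\ell)>w\}.
\label{Phi}
\end{equation}
For all but countably many $C$, the volume fraction of $L_C$ tends to
$\Phi_C(0)$. If this is positive, then at every continuity point $w$,
\begin{equation}
\Prob\{l_d>wl^*\}\longrightarrow\Phi_C(w)/\Phi_C(0).
\label{law}
\end{equation}}%
The right side involves only tracer trajectories, through Eqs.~(\ref{ell})
and (\ref{W}). No initial scale and no decorrelation time have to be chosen.

We prove Eqs.~(\ref{W}) and (\ref{main}) together. Number the pieces of the
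flow $j=1,2,\dots$ backward from time 0. The first is incomplete, which
affects only constants. Let ${\bf X}_j$ be the position after $j$ steps of a
particle that moves backward with the flow and has diffusivity $\kappa$. With
$\E$ the average over its Brownian noise ${\bf B}$, one has
$\Theta=\lim_j{\bf G}\cdot\E{\bf X}_j$ \cite{SS}. Release particles at
$r{\bf y}$ with a weight $\psi({\bf y})$ of zero integral, in one of two ways.
Either $r=\sqrt\kappa$ and $\psi$ is bounded with compact support in space,
or $\kappa=0$, ${\bf y}=s{\bf e}$ and $\psi=\phi(s)$. In both cases we need
the limit of
\begin{equation}
M_j=\int\psi({\bf y})\,{\bf G}\cdot\E{\bf X}_j(r{\bf y})\,\dd{\bf y}.
\end{equation}
Its increment is $\int\psi\,\E\,b_j({\bf X}_{j-1})\dd{\bf y}$, where
$b_j({\bf x})$ is the noise-averaged displacement in step $j$, multiplied by
${\bf G}$. This field is bounded, Lipschitz, homogeneous and independent of
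the previous steps, and its mean vanishes by isotropy. Hence $M_j$ is a
martingale with $M_0=O(r)$, bounded increments and conditional variances
\begin{equation}
v_{j+1}=\iint\psi({\bf y})\psi({\bf y}')\,\E K({\bf R}_j)\,
\dd{\bf y}\,\dd{\bf y}'.
\label{var}
\end{equation}
Here $K$ is the covariance of $b$, and ${\bf R}_j$ is the separation of two
particles with independent noises. The finite range of the flow and the
Gaussian tails of the noise give
$|K|\lesssim\omega(R)=(1+R)^{-5/2}$, where $R=|{\bf R}|$. Below, $c>0$ and
the constants implied by $\lesssim$ do not depend on $\kappa$, $r$ or
$\delta$. The points ${\bf y},{\bf y}'$ are drawn from a bounded probability
density $\bar\psi\gtrsim|\psi|$, with compact support in space or with finite
first moment on the line.

Let $J_j$ be the Jacobian matrix of step $j$ at the reference tracer, and put
\[
P_j=J_j\cdots J_1,\quad a_j=|P_j{\bf e}|,\quad
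{\bf e}_j=P_j{\bf e}/a_j,\quad h_j=ra_j .
\]
By isotropy, $\ln a_j$ is a random walk with bounded steps of mean
$|\Lambda_3|\tau$. It is non-lattice, because $|J{\bf e}|$ has a continuous
law when ${\bf e}$ is uniform and $J$ is not a rotation. Let $T_\delta$ be
the first $j\ge0$ with $h_j\ge\delta$. Since $\psi$ has zero integral, we may
subtract $K(0)$ in Eq.~(\ref{var}) for $j<T_1$. Thus $\sum v_j$ is at most a
constant times the average, over the noises and ${\bf y},{\bf y}'$, of
\begin{equation}
S=\sum_{j<T_1}\min(R_j,1)+\sum_{j\ge T_1}\omega(R_j).
\label{S}
\end{equation}
The rest of the argument has four steps.

First, the cloud stays almost straight as long as it is small. For a unit
vector ${\bf y}$, write $P_k{\bf y}=\alpha_kP_k{\bf e}+{\bf y}_k^\perp$ with
${\bf y}_k^\perp\perp{\bf e}_k$. As $\det P_k=1$, we have
$|{\bf y}_k^\perp|=|P_k^{-T}({\bf e}\times{\bf y})|/a_k$. Therefore
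\[
|{\bf y}_k^\perp|/a_k+|\alpha_{k+1}-\alpha_k|\lesssim q_k=\|P_k^{-1}\|/a_k^2 .
\]
For each fixed vector, $\ln|P_k^{-T}{\bf y}|$ is also a random walk with
bounded steps, of mean $\Lambda_1\tau$. Since
$\Lambda_1+2\Lambda_3=\Lambda_3-\Lambda_2<0$, the Schwarz inequality shows
that $\langle q_k^p\rangle$ decays geometrically for some small $p>0$. So
$\alpha_k$ converges exponentially fast to a linear function of ${\bf y}$.
Where this function vanishes,
$|{\bf n}\cdot{\bf y}|\le|P_k^{-T}{\bf n}||P_k{\bf y}|\to0$. Hence
\begin{equation}
\frac{P_k{\bf y}}{a_k}-\frac{{\bf n}\cdot{\bf y}}{{\bf n}\cdot{\bf e}}\,
{\bf e}_k\longrightarrow0 .
\label{align}
\end{equation}
The same estimate, started at step $j$, shows that
$\Gamma_j=\sup_{k\ge j}\|P_kP_j^{-1}\|a_j/a_k$ has a bounded $p$th moment
given the first $j$ steps.

The deviation of a particle from the reference tracer obeys
\[
{\bf x}_j=J_j{\bf x}_{j-1}+\sqrt\kappa\,\bm\zeta_j
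+O(|{\bf x}_{j-1}|^2+\kappa N_j^2).
\]
Here $N_j$ is one plus the largest Brownian increment within the step, and
the linearized noise satisfies $|\bm\zeta_j|\lesssim N_j$. Let
${\bf x}_j^{\rm lin}$ be the solution without the last term, and define
\[
\Xi=\Gamma_0(1+|{\bf y}|)+\sum_{j\ge1}\frac{\Gamma_jN_j^2}{a_j},\qquad
H_\delta=\sum_{j=1}^{T_\delta}\Gamma_jh_j .
\]
Taking $p$th powers term by term gives $\langle\Xi^p\rangle\lesssim1$. It
also gives $\langle H_\delta^p\rangle\lesssim\delta^p$, because the walk
spends a bounded mean time in each unit interval. Summing the recursion, we
find $|{\bf x}_k^{\rm lin}|\lesssim\Xi h_k$ and
\[
\frac{|{\bf x}_k-{\bf x}_k^{\rm lin}|}{h_k}\lesssim r\Xi+
\sum_{j\le k}\Gamma_jh_j\frac{|{\bf x}_{j-1}|^2}{h_{j-1}^2}.
\]
If $\Xi H_\delta$ is small, induction on $k$ yields
\begin{equation}
|{\bf x}_k-{\bf x}_k^{\rm lin}|\lesssim\Xi^2H_\delta\,h_k,\qquad
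k\le T_\delta .
\label{straight}
\end{equation}
Except with probability $\lesssim\delta^c$, we have $H_\delta\le\delta^{9/10}$
and $\Xi\le\delta^{-1/10}$ for both particles of a pair. The error
(\ref{straight}) is then $\lesssim\delta^{7/10}h_k$. A shift of ${\bf y}$
along ${\bf e}$ changes ${\bf e}_k\cdot{\bf R}_k^{\rm lin}/h_k$ by the same
amount. At $k=T_\delta$ this quantity therefore has modulus below
$\delta^{1/2}$ with probability $\lesssim\delta^{1/2}\sup\bar\psi$.
Altogether, except with probability $\lesssim\delta^c$,
\begin{equation}
\sum_{j<T_\delta}R_j\lesssim\delta^{4/5},\qquad R_{T_\delta}\ge\delta^2 .
\label{early}
\end{equation}

Second, separated particles escape. Averaged over flow and noise, ${\bf R}_j$
is a Markov chain, and by homogeneity it is a martingale. With
$V(R)=1+\max(R,\sqrt\kappa)^{-1/2}$, we claim that for small $\kappa\ge0$
\begin{equation}
\Prob\Big\{\sum_{j\ge0}\omega(R_j)>x\Big\}\lesssim V(R_0)\,e^{-cx}.
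\label{escape}
\end{equation}
We use an identity from Ref.~\cite{ZRMS}. If $\det J=1$, the ellipsoid
$|J{\bf x}|\le1$ has the volume of the unit ball, so
\begin{equation}
\frac1{4\pi}\int_{|{\bf e}|=1}|J{\bf e}|^{-3}\,\dd{\bf e}=1 .
\label{volume}
\end{equation}
Jensen's inequality then gives $\langle|J{\bf e}|^{-1/2}\rangle<1$.

For $m\sqrt\kappa<R<\rho_0$, with $m$ large and $\rho_0$ small, one step takes
${\bf R}$ to ${\bf R}'=J{\bf R}+O(R^2+\sqrt\kappa N)$. The Gaussian tail of
$N$ makes the error term negligible in $\langle V(R')\rangle$. For
$R>\rho_1$, with $\rho_1$ large, the increment has zero mean and
asymptotically isotropic covariance, and $\nabla^2R^{-1/2}=-R^{-5/2}/4$.
In both regions it follows that
\begin{equation}
\langle V(R')\rangle\le e^{-c\,\omega(R)}V(R).
\label{drift}
\end{equation}

There remain the shell $\rho_0\le R\le\rho_1$ and, for $\kappa>0$, the ball
$R\le m\sqrt\kappa$. In these sets $\langle V(R')\rangle\lesssim V(R)$. For
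$\rho_0\le R\le4\rho_1$ the variance of the increment is bounded below, since
a continuous covariance of finite range attains its maximum only at the
origin. The increment has zero mean and bounded fourth moment, so $R$ grows
by a fixed amount with probability bounded below. The pair can thus pass
$4\rho_1$ in a fixed number of steps. From there it returns with probability
at most $1/2$, as $V-1$ is a supermartingale by Eq.~(\ref{drift}). From the
ball, the noise takes the pair beyond $4m\sqrt\kappa$ with probability
bounded below, and for the same reason it then reaches $\rho_0$ before
returning with probability at least $1/2$. The total number of visits to the
ball and the shell therefore has a geometric tail. If $U_k$ counts the visits
before step $k$, then
$V(R_k)\exp[c\sum_{j<k}\omega(R_j)-c'U_k]$ is a supermartingale for a
suitable constant $c'$. Since $V\ge1$, Eq.~(\ref{escape}) follows.

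Third, only a bounded range of scales contributes to $M_\infty$. For
$\delta<1$,
\[
S\le\sum_{j<T_\delta}R_j+(T_1-T_\delta)+\sum_{j\ge T_\delta}\omega(R_j).
\]
Choose $\ln(1/\delta)$ to be a small multiple of $x$. Equations
(\ref{early}) and (\ref{escape}) and the positive drift of $\ln h_j$ give
$\Prob\{S>x\}\lesssim e^{-cx}$. By Jensen's inequality $\sum v_j$ also has a
bounded exponential moment. For increments bounded by $D$, Freedman's
inequality \cite{Freedman} states that the event $|M_\infty-M_0|>x$,
$\sum v_j\le x$ has probability at most $2e^{-x/(2+2D)}$. Thus $M_j$
converges, and
\begin{equation}
\Prob\{|M_\infty|>x\}\lesssim(1+\sup\bar\psi)\,e^{-cx}.
\label{exp}
\end{equation}
On the line, the constants depend on the weight only through bounds on
$|\psi|/\bar\psi$ and on the first moment of $\bar\psi$.

Call $T_\beta<j\le T_{1/\beta}$ the window. As $\beta\to0$, the part of $S$
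before the window tends to zero in probability by Eq.~(\ref{early}). So does
the part after it. Indeed, for fixed $\delta$, Eq.~(\ref{escape}) forces the
pair out of any ball of radius $\rho$ within a number of steps after
$T_\delta$ that is bounded in probability. By Eq.~(\ref{drift}), it then
returns to the shell with probability $\lesssim\rho^{-1/2}$, and the mean of
$\sum\omega$ until such a return is $\lesssim\rho^{-1/2}$. Both parts of $S$
are uniformly integrable. The increments outside the window therefore
contribute a term to $M_\infty$ whose variance vanishes with $\beta$,
uniformly in $r$.

Fourth, we identify the contribution of the window. Fix $\beta$ and take
$\delta\ll\beta$. The linearized deviation is
$P(t)[r{\bf y}+\sqrt{2\kappa}\int_0^tP^{-1}\dd{\bf B}]$. By Eq.~(\ref{ell}),
the component along ${\bf n}$ of the noise term in the bracket converges to
$l\zeta$, where $\zeta$ is standard normal given the flow. Equations
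(\ref{align}) and (\ref{straight}) and the convergence of the series $\Xi$
give
\begin{equation}
{\bf x}_{T_\delta}=h_{T_\delta}[s\,{\bf e}_{T_\delta}+o(1)],\qquad
s=\frac{{\bf n}\cdot{\bf y}+l\zeta/r}{{\bf n}\cdot{\bf e}} .
\label{s}
\end{equation}
Here $o(1)$ vanishes in probability as first $r\to0$ and then $\delta\to0$.
For $\kappa=0$, $s$ is the initial coordinate on the line.

From step $T_\delta$ on, compare the particle with a noiseless tracer placed
exactly at $sh_{T_\delta}{\bf e}_{T_\delta}$. Their difference obeys
\[
|{\bf d}_j-J_j{\bf d}_{j-1}|\lesssim
(|{\bf x}_{j-1}|+|{\bf d}_{j-1}|)|{\bf d}_{j-1}|+\sqrt\kappa N_j .
\]
The induction that gave Eq.~(\ref{straight}) now gives
${\bf d}_j=o(1)h_j$ up to step $T_{\delta'}$, provided $\Xi H_{\delta'}$ is
small. This holds with probability close to one for a small fixed $\delta'$.
The number of further steps up to $T_{1/\beta}$ is bounded in probability,
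and each step is Lipschitz. Hence ${\bf d}_j\to0$ throughout the window. The
$b_j$ are bounded and Lipschitz, and differ from their noiseless versions by
$O(\sqrt\kappa)$. Up to $o(1)$, the window therefore contributes the same as
for a straight noiseless line of scale $h_{T_\delta}$ and direction
${\bf e}_{T_\delta}$. The weight $\phi$ on this line is the image of
$\psi({\bf y})\gamma(\zeta)$ under the map (\ref{s}).

This line forgets how it was produced. By the renewal theorem \cite{Feller},
the overshoot of a non-lattice random walk with finite positive mean over a
distant level converges in law. So $h_{T_\delta}$ has a limit law as
$r\to0$. Given all stretching factors and turning angles of ${\bf e}_j$,
isotropy makes the azimuths of the turns independent and uniform. Each turn
multiplies the mean of a spherical harmonic of ${\bf e}_j$ by a Legendre
polynomial of the cosine of the angle. The products tend to zero for all
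nonconstant harmonics, so ${\bf e}_{T_\delta}$ becomes uniform and
independent of $h_{T_\delta}$. Both statements hold conditionally on any
finite number of initial steps, and such steps determine $({\bf n},\ell)$ to
any accuracy. The steps after $T_\delta$ are independent of those before.

Thus, up to errors that vanish with $\delta$ and then $\beta$, the law of
$M_\infty$ for $r\to0$ depends only on $\phi$. For $\kappa=0$ this is the
Cauchy criterion for the limit (\ref{W}), and it shows independence of
${\bf e}$. Joint laws follow by linearity, and Eq.~(\ref{exp}) makes $W$ a
tempered random distribution modulo constants. Homogeneity gives translation
invariance. Replacing $r{\bf e}$ by a multiple gives invariance under
dilations and reflection, which removes the factor ${\bf n}\cdot{\bf e}$ from
Eq.~(\ref{s}). For $\kappa=r^2$ we conclude that, as a distribution modulo
constants,
\[
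\Theta(l^*{\bf y})\longrightarrow(W*\gamma)({\bf n}\cdot{\bf y}/\ell),
\]
with $W$ independent of $({\bf n},\ell)$. Equation (\ref{exp}) bounds all
moments of a local negative Sobolev norm of the rescaled gradient. Interior
parabolic estimates in the tracer frame upgrade this to convergence with all
derivatives and moments.

The limit is nonzero. For $\kappa>0$,
$\langle\theta^2\rangle=\sum_j\langle K({\bf R}_j)\rangle$ with $R_0=0$ is
finite by Eq.~(\ref{escape}). Dissipation therefore balances the production
$-\langle\theta\,{\bf G}\cdot{\bf u}\rangle$. Within one piece of the flow,
the part of $\theta$ inherited from earlier times is uncorrelated with
${\bf u}$. The rest tends to the noiseless displacement $b$, whose variance
grows from 0 to $K(0)$. Hence $\langle\epsilon_\theta\rangle\to K(0)/2\tau>0$,
with $K$ taken at $\kappa=0$. Together with $\langle\ell^{-2}\rangle=1$, this
proves Eq.~(\ref{main}).

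Finally, $F$ is analytic, so the limit field has countably many critical
values. All but countably many $C$ are then almost surely not critical. The
intervals in $L_C$ are almost surely finite by Eq.~(\ref{right}) below. For
such fields $l_d$ is a continuous functional, and Eq.~(\ref{law}) follows.

Our third result describes the tails. {\em For the same renewing flows there
is a constant $0<A<\infty$ with
\begin{equation}
\Prob\{\ell>w\}\sim A\,w^{-3},\qquad w\to\infty .
\label{tail}
\end{equation}
The limit law of the thickness satisfies
\begin{equation}
\Phi_C(w)\lesssim(1+w)\,e^{-c\sqrt C\,w}
\label{right}
\end{equation}
for all $C$ and $w$. If $\Phi_C(0)>0$, then for small $w$
\begin{equation}
\Phi_C(0)-\Phi_C(w)\ge c_C\,w^3,\qquad c_C>0 .
\label{left}
\end{equation}
The exponent in Eq.~(\ref{left}) is exact whenever $\ell$ has a bounded
density.} A log-normal law decays faster than any power at small arguments
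and more slowly than any exponential at large ones. It has too few very thin
sheets and too many very thick ones.

To obtain Eq.~(\ref{tail}), integrate Eq.~(\ref{ode}) forward over one piece.
This gives $\ell^2\mapsto Z\ell^2+Q$, with $Z=|J^T{\bf n}|^{-2}$ and $Q$
positive and bounded. The initial ${\bf n}$ and $\ell$ depend only on earlier
pieces, so by isotropy $(Z,Q)$ is independent of $\ell$. We use the
Kesten-Goldie theorem \cite{KG}. Let $X\ge0$ have the same law as $ZX+Q$,
where $(Z,Q)$ is positive, bounded and independent of $X$, $\ln Z$ is
non-lattice, and $\langle Z^q\rangle=1$ with $q>0$. Then
\[
x^q\,\Prob\{X>x\}\longrightarrow
\frac{\langle(ZX+Q)^q-(ZX)^q\rangle}{q\langle Z^q\ln Z\rangle}.
\]
Equation (\ref{volume}) gives $q=3/2$. The map
${\bf n}\mapsto{\bf n}'=J^T{\bf n}/|J^T{\bf n}|$ of the sphere has Jacobian
$Z^{3/2}$, and $\ln Z=2\ln|J^{-T}{\bf n}'|$. Hence
$\langle Z^{3/2}\ln Z\rangle=2\Lambda_1\tau$ and
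\begin{equation}
A=\frac{\langle(Z\ell^2+Q)^{3/2}-(Z\ell^2)^{3/2}\rangle}{3\Lambda_1\tau},
\end{equation}
with $\ell$ taken at a renewal time. An incomplete piece multiplies $A$ by
its own $\langle Z^{3/2}\rangle$, which is again one. Algebraic tails of this
kind are known for white-in-time strain \cite{BF,GK}. Here incompressibility
fixes the exponent for every $\tau$.

For Eq.~(\ref{right}), note that $\int_0^zF$ is a fixed multiple of $W$ tested
against the difference of two Gaussians a distance $z$ apart. For $z>1$ we
dilate this distance to one. Equation (\ref{exp}) then gives
$\Prob\{|\int_0^zF|>x\}\lesssim(1+z)e^{-cx}$ for all $z>0$. If
$\ell\,\xi(\sqrt C\ell)>w$, then $F$ keeps its sign and has modulus at least
$\sqrt C\ell$ on $[0,z]$ or on $[-z,0]$, with $z=w/2\ell$. Its integral over
that interval has modulus at least $\sqrt C\,w/2$. Averaging over $\ell$ with
$\langle\ell^{-1}\rangle\le1$ proves the bound. A large diffusion scale is
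therefore not enough to make a thick sheet of $L_C$, since the scalar jump
across the sheet has to be large as well.

For Eq.~(\ref{left}), let $\ell_0$ be the essential infimum of $\ell$. It is
positive because the strain is bounded. By ergodicity and Eq.~(\ref{tail}),
$\ell(t)$ crosses each compact interval of $(\ell_0,\infty)$ at a positive
rate. By Eq.~(\ref{ode}) it does so with bounded speed. On that interval the
law of $\ell$ therefore dominates a positive multiple of Lebesgue measure.

If $\Phi_C(0)>0$, then $|F|$ has a positive density of maxima with height
$f_0>\sqrt C\ell_0$. They are almost surely nondegenerate. To see this, smooth
$W''$ with Gaussians of variable variance. The result solves the heat
equation, and the multiple zeros of a nonzero solution are isolated
\cite{Angenent}. They occur at only countably many variances, so by dilation
invariance they are almost surely absent at variance one. A nondegenerate
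maximum gives a sheet of thickness between $wl^*/2$ and $wl^*$ when
$\sqrt C\ell$ lies in an interval of length $\propto w^2$ just below $f_0$.
Since $\ell$ is independent of $F$, this has probability $\gtrsim w^2$.
Sampling by volume contributes another factor $w$, which proves
Eq.~(\ref{left}).

Conversely, let $I$ be an interval between consecutive zeros of $F'$. By
Rolle's theorem, $\sup_I|F''|\le\int_I|F'''|$. A component of $\{|F|\ge f\}$
of length at most $z$ can start in $I$ only for levels $f$ in a set of
measure at most $\frac12z^2\int_I|F'''|$. The volume fraction of such
components, integrated over $f$, is thus at most
$\frac12z^3\langle|F'''|\rangle$. With $z=w/\ell_0$ and a bounded density of
$\ell$, this gives the matching upper bound.

The filament widths of Ref.~\cite{KSB} were measured in planar cuts, which is
known to distort the upper tail \cite{Buch}. Equation (\ref{main}) quantifies
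the effect. A sheet whose normal makes an angle $\vartheta$ with the normal
of the plane has the apparent width $l_d/\sin\vartheta$. By isotropy,
$\cos\vartheta$ is uniform and independent of $\ell$ and $F$. In the limit
field, the apparent width therefore exceeds a large value $x$ with
probability $\sim\langle l_d^2\rangle/2x^2$. This algebraic tail is produced
by the cut alone.

In conclusion, the thickness of dissipation sheets in renewing flows has a
limit law in Batchelor units. The recent contraction history sets the
diffusion scale $\ell$, and the remote past supplies an independent profile
$F$. Their combination (\ref{Phi}) replaces the log-normal reconstruction,
although a log-normal curve may still fit the core at moderate $Sc$. The law
of $F$ depends on the flow, and we have no closed form for it. For
Navier-Stokes turbulence we have proved only the sheet geometry, under the
stated assumptions, and that statement is empty if the dissipation
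concentrates on a vanishing fraction of the volume. For such flows
Eqs.~(\ref{main}), (\ref{law}) and (\ref{tail})--(\ref{left}) are predictions.
They can be tested by integrating Eq.~(\ref{ode}) along tracers in a
simulation and checking that the statistics of $\ell^2\epsilon_\theta$ do not
depend on $\ell$.

\end{document}
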